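\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
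\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Smoothness and convexity of symmetrically normed ideals\\ via lexicographic functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a separable symmetric sequence space and $\cS_E$ be the associated symmetrically normed ideal of compact operators.
I determine which power types of smoothness and convexity pass from the norm of $E$ to the norm of $\cS_E$.
Smoothness of power type $p<2$ and convexity of power type $q>2$ always do, whereas both statements are false for the exponent $2$.
In particular, the moduli of $E$ and $\cS_E$ need not be equivalent.
I also treat smoothness of higher order:
If $E$ is reflexive or has lower Boyd index greater than one, and $s>1$ is not an integer, then the norm of $\cS_E$ is locally $C^s$ away from the origin if and only if the norm of $E$ is.
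The same holds for $C^\infty$.
This extends the differentiability theorem of Potapov and Sukochev for the Schatten norms.
The positive results come from a dimension-free form of Ball's theorem on functions of the spectrum of a matrix.
Its proof combines lexicographic functional calculus and polynomial approximation with a multiscale Weyl--von Neumann construction.

\medskip
\noindent\textbf{Keywords:} symmetrically normed ideal, unitarily invariant norm, modulus of smoothness, modulus of convexity, higher Fr\'echet derivatives, lexicographic functional calculus

\medskip
\noindent\textbf{MSC (2020):} 47L20, 46B20, 46G05 (Primary); 47A60, 47A55, 15A60 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\norm{\cdot}_E$ be a norm on the finitely supported real sequences that is invariant under permutations and changes of sign, normalized so that $\norm{e_1}_E=1$.
Its completion $E$ is called a (\textbf{separable}) \textbf{symmetric sequence space}.
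For a compact operator $a$ on the complex Hilbert space $\ell^2$, write $\mu(a)$ for the decreasing sequence of its singular values.
Then
\[
\cS_E\coloneqq\{a:\mu(a)\in E\},\qquad \norm{a}_E\coloneqq\norm{\mu(a)}_E,
\]
is a symmetrically normed ideal of $B(\ell^2)$.
The choice $E=\ell^p$ gives the Schatten class $\cS_p$.

The diagonal operators form an isometric copy of $E$ in $\cS_E$, so the norm of $\cS_E$ is at most as smooth, and at most as convex, as the norm of $E$.
Whether anything is lost in passing from $E$ to $\cS_E$ is an old question, which goes back to work of N.\ Tomczak-Jaegermann \cite{TJ1974,TJ1975,TJ1984} and J.\ Arazy \cite{Arazy1981}.
To discuss it, recall the \textbf{moduli of smoothness and convexity} of a Banach space $X$:
\begin{align*}
\rho_X(t)&\coloneqq\sup\big\{\tfrac12\norm{x+y}+\tfrac12\norm{x-y}-1:\norm{x}=1,\ \norm{y}\le t\big\},\\
\delta_X(t)&\coloneqq\inf\big\{1-\tfrac12\norm{x+y}:\norm{x},\norm{y}\le1,\ \norm{x-y}\ge t\big\}.
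\end{align*}
The space $X$ has \textbf{smoothness of power type $p\in(1,2]$} if $\rho_X(t)\le Ct^p$ for some $C$.
It has \textbf{convexity of power type $q\in[2,\infty)$} if $\delta_X(t)\ge ct^q$ for some $c>0$.
These are properties of the given norm, not of its equivalence class.
Here are the closest results known to me.

\begin{theorem}\label{thm.known}
Let $E$ be a symmetric sequence space.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item {\rm(Tomczak-Jaegermann \cite{TJ1974}; see also \cite{BCL1994})} If $1<p<\infty$, then the moduli of $\cS_p$ are equivalent to those of $\ell^p$.
\item {\rm(Tomczak-Jaegermann \cite{TJ1984})} If $E$ is $p$-convex and $q$-concave as a lattice, with both constants equal to one and $1<p\le2\le q<\infty$, then $\cS_E$ has smoothness of power type $p$ and convexity of power type $q$.\label{item.TJ}
\item {\rm(Chilin--Krygin--Sukochev \cite{CKS1992})} If $E$ is uniformly convex, then so is $\cS_E$.
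\item {\rm(Potapov--Sukochev \cite{PS2014}; see also \cite{PSTZ2019})} If $k<p<\infty$, where $k\in\N$, then the norm of $\cS_p$, like that of $\ell^p$, is $k$ times Fr\'echet differentiable away from the origin.\label{item.PS}
\item {\rm(Ball \cite{Ball1984}, Sylvester \cite{Sylvester1985})} A permutation-invariant function on $\R^n$ of class $C^k$, or $C^{k,\alpha}$ with $0<\alpha<1$, induces a function of the same class on the real symmetric $n\times n$ matrices by evaluation at the eigenvalues.\label{item.Ball}
\end{enumerate}
\end{theorem}

The lattice hypotheses in \ref{item.TJ} are usually arranged by renorming $E$, after which the conclusion says nothing about the original norm.
Item \ref{item.PS} depends on the formula $\norm{a}_p^p=\Tr|a|^p$.
Item \ref{item.Ball} concerns a fixed $n$.
As far as I know, the general problem has remained open.

\begin{problem}\label{prob}
Does $\cS_E$ have the same moduli of smoothness and convexity as $E$, or at least the same power types?
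Does its norm have the same order of differentiability?
\end{problem}

This paper answers the first question for every $E$.
It answers the second, on the H\"older scale and for $C^\infty$, whenever $E$ is reflexive or has a nontrivial lower Boyd index.
Subsection \ref{subsec.motivation} explains the approach, and subsection \ref{subsec.results} states the results.

\subsection{Motivation from the calculus of trace functions}\label{subsec.motivation}

Let $F$ be a smooth function on $\R^n$ that is invariant under signed permutations, and let $x$ have distinct positive entries.
For a self-adjoint matrix $b$, one has (see \cite{Ball1984,LS2001})
\[
\frac{d^2}{dt^2}\Big|_{t=0}F\big(\mu(\diag x+tb)\big)=\sum_{i,j}\partial_i\partial_jF(x)\,b_{ii}b_{jj}+\sum_{i\ne j}\frac{\partial_iF(x)-\partial_jF(x)}{x_i-x_j}\,|b_{ij}|^2.
\]
When $F(x)=\sum_i\phi(x_i)$, the quotients above are divided differences of $\phi'$.
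The higher derivatives are then traces of multiple operator integrals, which is the starting point of \cite{PS2014}.
For a general norm, there is no fixed function $\phi$, and the higher derivative formulas are unwieldy.

The approach taken here is suggested by E.\ A.\ Nikitopoulos's lexicographic functional calculus (LFC) \cite{Nikitopoulos2026}.
He differentiates the map $b\mapsto\phi(a+b)-\phi(a)$ in an arbitrary symmetrically normed ideal by means of two principles.
First, a symbol whose variables can be separated acts on all such ideals with one and the same bound.
Second, it is enough to prove estimates for polynomials and then pass to a closure.

I use both principles, but apply LFC to the \emph{direction} $b$ instead of to the function being differentiated.
A few fixed symbols cut $b$ into two kinds of pieces.
Pieces of the first kind are nearly tangent to the unitary orbit of $a$, and invariance makes them harmless.
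For pieces of the second kind, the line $a+tb$ can be moved slightly so that it commutes with a single nearby matrix, and there the smoothness of $F$ applies directly.
The errors are small multiples of the H\"older seminorm being estimated.
For polynomials that seminorm is finite, so the errors can be absorbed.

\subsection{Framework and results}\label{subsec.results}

Throughout, $s=k+\alpha$ with $k\in\N$ and $0<\alpha<1$.
All derivatives are real Fr\'echet derivatives.
If $U=B(x,R)$ is an open ball in a normed space and $f\in C^k(U)$, write
\[
[f]_{s,U}\coloneqq\sup_{y\ne y'\in U}\frac{\norm{D^kf(y)-D^kf(y')}}{\norm{y-y'}^\alpha},\qquad
\norm{f}_{s,U}\coloneqq\sum_{j=0}^kR^j\sup_U\norm{D^jf}+R^s[f]_{s,U}.
\]
The space $C^s(U)$ consists of those $f$ with $\norm{f}_{s,U}<\infty$.
A function is \textbf{locally $C^s$} if it is $C^s$ on some ball around each point.
A function on $E$ is \textbf{symmetric} if it is invariant under permutations and changes of sign.

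\begin{definition}
Let $\sigma_mx$ be the sequence obtained by repeating every entry of $x$ exactly $m$ times.
The space $E$ has \textbf{property (D)} if there are $\kappa\ge1$ and $0<\theta<1$ such that
\[
\norm{\sigma_mx}_E\le\kappa\,m^{1-\theta}\norm{x}_E\qquad(m\in\N,\ x\in E).
\]
\end{definition}

Property (D) says that the lower Boyd index of $E$ exceeds one.
It holds for $c_0$.
It also holds whenever $E$ has Rademacher type $p>1$, because $\sigma_mx$ is a sum of $m$ disjoint copies of $x$, and the norm of such a sum does not depend on signs.

\begin{theorem}[Dimension-free transfer of H\"older smoothness]\label{thm.main}
Suppose $E$ has property (D).
Let $F\colon E\to\R$ be symmetric, $a\in\cS_E$, and $R>0$.
If $F\in C^s(B(\mu(a),R))$, then $F\circ\mu\in C^s(B(a,R/100))$, and
\[
\norm{F\circ\mu}_{s,B(a,R/100)}\le C\,\norm{F}_{s,B(\mu(a),R)},
\]
where $C$ depends only on $s$, $\kappa$, and $\theta$.
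\end{theorem}

This is a counterpart, for arbitrary symmetric functions, of the theorem of Aleksandrov and Peller \cite{AP2010} that H\"older functions of one variable are operator H\"older.
Taking $F$ to be the norm gives the next two results.

\begin{corollary}[Order of differentiability]\label{cor.smooth}
Suppose $E$ has property (D) or contains no isomorphic copy of $c_0$; for example, $E$ could be reflexive.
The norm of $\cS_E$ is locally $C^s$ on $\cS_E\setminus\{0\}$ if and only if the norm of $E$ is locally $C^s$ on $E\setminus\{0\}$.
The same is true with $C^\infty$ in place of $C^s$.
\end{corollary}

The norm of $\ell^p$ is locally $C^s$ away from the origin for every non-integer $s\in(1,p]$, so Corollary \ref{cor.smooth} contains Theorem \ref{thm.known}\ref{item.PS}.

\begin{corollary}[Power types]\label{cor.moduli}
Let $E$ be any symmetric sequence space, and let $1<p<2<q<\infty$.
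\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $\cS_E$ has smoothness of power type $p$ if and only if $E$ does.
\item $\cS_E$ has convexity of power type $q$ if and only if $E$ does.
\end{enumerate}
\end{corollary}

The remaining exponent is a true exception.

\begin{theorem}[Failure at the exponent two]\label{thm.endpoint}
For every $q\in(1,2)$, there is a symmetric sequence space $E$, equal to $\ell^q$ with an equivalent norm, such that $E$ and its complexification have convexity of power type $2$, but
\[
\delta_{\cS_E}(t)\le C\,t^2\big(\log(1/t)\big)^{1-2/q}\qquad(0<t<1/2).
\]
Thus, $\cS_E$ does not have convexity of power type $2$.
Dually, $E^*$ has smoothness of power type $2$, and $\cS_{E^*}$ does not.
\end{theorem}

In particular, the estimate in Theorem \ref{thm.main} is false when $k=\alpha=1$.
Two refinements of the second question in Problem \ref{prob} are not decided here.
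I do not know whether the hypothesis on $E$ in Corollary \ref{cor.smooth} can be dropped.
Also, from a norm that is merely $C^k$ for an integer $k\ge2$, I obtain a norm that is locally $C^s$ for every non-integer $s<k$, but I do not obtain $C^k$.

Section \ref{sec.prelim} collects tools.
Section \ref{sec.decomp} decomposes a pair of matrices and involves no function $F$.
Section \ref{sec.application} proves the four results above.

\section{Preliminaries}\label{sec.prelim}

I use the following standard facts; see \cite{GK1969,Simon2005}.
The union of the matrix algebras $\Mat_n\subseteq B(\ell^2)$ is dense in $\cS_E$.
If $\norm{\cdot}$ denotes the operator norm, then $\norm{a}\le\norm{a}_E$ and $\norm{bac}_E\le\norm{b}\norm{a}_E\norm{c}$.
Passing to the diagonal of an operator does not increase $\norm{\cdot}_E$.
Finally, there is Mirsky's inequality
\begin{equation}\label{eq.Mirsky}
\norm{\mu(a)-\mu(b)}_E\le\norm{a-b}_E.
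\end{equation}

From here through subsection \ref{subsec.mainproof}, $E$ has property (D), and $C$ denotes a constant that depends only on $s$, $\kappa$, and $\theta$.
All other constants may also depend on these three numbers.
\emph{No constant depends on the size of the matrices.}

\subsection{Finite differences}

Let $f$ be a smooth function on a finite-dimensional normed space.
Write $\tau_bf\coloneqq f(\cdot+b)$ and $\Delta_b\coloneqq\tau_b-1$, and let $T_af$ be the Taylor polynomial of $f$ at $a$ of degree $k$.
Recall that
\begin{equation}\label{eq.intdiff}
\Delta_{b_1}\cdots\Delta_{b_k}f(a)=\int_{[0,1]^k}D^kf(a+t_1b_1+\cdots+t_kb_k)[b_1,\ldots,b_k]\,dt.
\end{equation}

\begin{lemma}\label{lem.split}
For every $r\in\N$,
\[
|\Delta_{b_1+b_2}^{2r}f(a)|\le8^r\max\big\{|\Delta_{b_i}^rf(a+j_1b_1+j_2b_2)|:i\in\{1,2\},\ j_1,j_2\in\{0,\ldots,2r\}\big\}.
\]
\end{lemma}

\begin{proof}
Expand the $2r^{\text{th}}$ power of $\Delta_{b_1+b_2}=\Delta_{b_1}+\tau_{b_1}\Delta_{b_2}$ into $4^r$ products.
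Each contains $\Delta_{b_1}^r$ or $\Delta_{b_2}^r$, and its remaining factors expand into $2^r$ signed translations.
\end{proof}

\begin{lemma}\label{lem.Marchaud}
Let $r>s$ be an integer and $U=B(a,R)$.
If $|\Delta_b^rf(c)|\le A\norm{b}^s$ whenever $c,c+rb\in U$, then
\[
[f]_{s,B(a,R/8)}+\sum_{j=1}^kR^{j-s}\norm{D^jf(a)}\le C_{r,s}\Big(A+R^{-s}\sup_U|f|\Big).
\]
\end{lemma}

\begin{proof}
By scaling, assume $R=1$ and $A+\sup_U|f|\le1$.
Let $c\in B(a,1/8)$ and $\norm{b}=1$, and put $g(t)\coloneqq f(c+tb)$ for $|t|\le1/2$.
By the classical characterization of H\"older spaces through higher differences \cite[Ch.\ 2]{DL1993}, the $C^s$ norm of $g$ is at most $C_{r,s}$.
Polarization now gives the bounds on $D^jf(a)$.
Taylor's theorem gives $|f(y)-T_cf(y)|\le C_{r,s}\norm{y-c}^s$ whenever $\norm{y-c}\le1/2$.

Let $c,c'\in B(a,1/8)$ and $h\coloneqq\norm{c-c'}$.
The polynomial $P\coloneqq T_cf-T_{c'}f$ is bounded by $C_{r,s}h^s$ on the closed ball of radius $h$ around $c$.
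Applying \eqref{eq.intdiff} to $P$ at $c$, with increments of norm $h/k$, yields $\norm{D^kf(c)-D^kf(c')}\le C_{r,s}h^\alpha$.
\end{proof}

\subsection{Odd matrices and lexicographic functional calculus}\label{subsec.LFC}

Fix $n\in\N$.
To make the self-adjoint functional calculus available, write
\[
\gamma\coloneqq\begin{pmatrix}1&0\\0&-1\end{pmatrix}\in\Mat_{2n}\quad\text{and}\quad\widehat a\coloneqq\begin{pmatrix}0&a\\a^*&0\end{pmatrix}\in\Mat_{2n}\qquad(a\in\Mat_n).
\]
Note that $\norm{a}_E\le\norm{\widehat a}_E\le2\norm{a}_E$.

\begin{notation}
A matrix $c\in\Mat_{2n}$ is \textbf{even} if $\gamma c\gamma=c$ and \textbf{odd} if $\gamma c\gamma=-c$.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item $\fp=\{\widehat a:a\in\Mat_n\}$ is the space of odd self-adjoint matrices. Balls, derivatives, and seminorms on $\fp$ refer to $\norm{\cdot}_E$.
\item $\fk$ is the space of even skew-adjoint matrices.
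\item For $a,c\in\fp$, define
\[
|c|_a\coloneqq\inf_{z\in\fk}\big(\norm{z}+\norm{c-[z,a]}_E\big).
\]
\end{enumerate}
\end{notation}

Thus, $|\cdot|_a$ is a seminorm on $\fp$ dominated by $\norm{\cdot}_E$.
It is important that $z$ is measured in the operator norm.

Let $P_\lambda^a$ be the spectral projections of $a\in\fp$.
For $\varphi\colon\R^2\to\R$ and $b\in\fp$, the bivariate LFC is
\[
\varphi(a,a)\#b\coloneqq\sum_{\lambda,\lambda'}\varphi(\lambda,\lambda')\,P_\lambda^a\,b\,P_{\lambda'}^a.
\]
If $\varphi(x,y)=\int e^{i(\xi x+\zeta y)}\,m(d\xi,d\zeta)$ for a finite complex measure $m$, then
$\varphi(a,a)\#b=\int e^{i\xi a}be^{i\zeta a}\,m(d\xi,d\zeta)$; see \cite[\S3.4]{Nikitopoulos2026}.
Consequently,
\begin{equation}\label{eq.LFC}
\norm{\varphi(a,a)\#b}\le\norm{m}\norm{b}\quad\text{and}\quad\norm{\varphi(a,a)\#b}_1\le\norm{m}\norm{b}_1,
\end{equation}
where $\norm{\cdot}_1$ is the trace norm.
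Also, for $a'\in\fp$,
\begin{equation}\label{eq.LFCLip}
\norm{\varphi(a,a)\#b-\varphi(a',a')\#b}\le\norm{a-a'}\norm{b}\int(|\xi|+|\zeta|)\,|m|(d\xi,d\zeta).
\end{equation}
Suppose $\varphi(-x,-y)=\varphi(y,x)=\pm\varphi(x,y)$.
Since $\gamma P_\lambda^a\gamma=P_{-\lambda}^a$, the matrix $\varphi(a,a)\#b$ belongs to $\fp$ if the sign is $+$ and to $\fk$ if the sign is $-$.

For $\psi\colon\R\to\R$ and $t>0$, write
\[
\psi^{a,t}(b)\coloneqq\sum_{\lambda,\lambda'}\psi\Big(\frac{\lambda-\lambda'}{t}\Big)P_\lambda^a\,b\,P_{\lambda'}^a.
\]
If $\psi$ is even and vanishes near zero, then $\check\psi(u)\coloneqq-\psi(u)/u$ is odd, and
\begin{equation}\label{eq.comm}
\psi^{a,t}(b)=[z,a],\qquad\text{where }z\coloneqq t^{-1}\check\psi^{a,t}(b)\in\fk.
\end{equation}
Fix an even, real $\chi\in C_c^\infty(\R)$ that is supported in $[-1/8,1/8]$ and equals one near zero.
The bounds \eqref{eq.LFC} apply to $\psi^{a,t}$ whenever $\psi,\psi'\in L^2(\R)$, because such a $\psi$ is the Fourier transform of an integrable function.
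In particular, they apply to $(\chi(u)-1)/u$.

\subsection{Summing over scales}

This is the only place in the proof of Theorem \ref{thm.main} where property (D) enters directly.

\begin{notation}\label{nota.layers}
Let $b\in\fp$ satisfy $\norm{b}_E\le1$.
For $l\ge0$, put
\[
b^{(l)}\coloneqq b\,1_{(2^{-l-1},2^{-l}]}(|b|)\in\fp,\qquad d_l\coloneqq\rank b^{(l)},\qquad m_l\coloneqq\sum_{j=0}^l2^{-j}d_j.
\]
Then $b=\sum_lb^{(l)}$, $\norm{b^{(l)}}\le2^{-l}$, and $\norm{b^{(l)}}_1\le2^{-l}d_l\le m_l$.
\end{notation}

\begin{lemma}\label{lem.sum}
Let $0<A\le A'$.
If finitely many matrices $y_l$ satisfy $\norm{y_l}\le A2^{-l}$ and $\norm{y_l}_1\le A'm_l$, then
\[
\Norm{\sum_ly_l}_E\le CA^\theta(A')^{1-\theta}.
\]
\end{lemma}

\begin{proof}
First, suppose $\norm{y_l}\le2^{-l}$ and $\rank y_l\le Kd_l$, where $K\in\N$.
If
\[
K(d_0+\cdots+d_{l-1})<i\le K(d_0+\cdots+d_l),
\]
then $\mu_i(\sum_jy_j)\le\norm{\sum_{j\ge l}y_j}\le2^{1-l}\le4(\sigma_K\mu(b))_i$.
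Hence $\norm{\sum_ly_l}_E\le4\kappa K^{1-\theta}$.

Next, suppose $\norm{y_l}\le\e2^{-l}$ and $\norm{y_l}_1\le2^{-l}d_l$, where $0<\e\le1$.
Use the singular value decomposition to write $y_l=\sum_{i\ge0}y_{l,i}$, where the nonzero singular values of $y_{l,i}$ lie in $(\e2^{-l-i-1},\e2^{-l-i}]$.
Then $\rank y_{l,i}\le2^{i+1}\e^{-1}d_l$.
By the first paragraph,
\[
\Norm{\sum_ly_l}_E\le\sum_{i\ge0}\e2^{-i}\cdot4\kappa\lceil2^{i+1}/\e\rceil^{1-\theta}\le C\e^\theta.
\]

In the general case, assume by homogeneity that $A'=1$.
Put $w_{j,i}\coloneqq2^{-j}d_jm_{j+i}^{-1}y_{j+i}$, interpreted as zero if $m_{j+i}=0$.
Then $\sum_ly_l=\sum_{i\ge0}\sum_{j\ge0}w_{j,i}$, with $\norm{w_{j,i}}\le(A2^{-i})2^{-j}$ and $\norm{w_{j,i}}_1\le2^{-j}d_j$.
Apply the second paragraph for each $i$, and sum.
\end{proof}

\section{Decomposition of a perturbation}\label{sec.decomp}

In this section, $a,b\in\fp$, $\norm{b}_E\le1$, and Notation \ref{nota.layers} is in force.
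Nothing is assumed about the size or the spectrum of $a$.

\subsection{Almost reducing subspaces}

Say that $y$ has \textbf{bandwidth at most $t$} if $P_\lambda^ayP_{\lambda'}^a=0$ whenever $|\lambda-\lambda'|>t$.
The subspaces in the next lemma are built in the manner of the Weyl--von Neumann--Kuroda theorem; compare \cite{Kuroda1958,Voiculescu1979}.

\begin{lemma}\label{lem.WvN}
Let $L\ge2$ be a power of two, and let $M\in\N$ satisfy $2^{M\theta}\ge L^3$.
Let $G_1,\ldots,G_J$ be nonempty finite sets of nonnegative integers.
Put $l_\nu\coloneqq\max G_\nu$, and suppose $\min G_{\nu+1}\ge l_\nu+M$ for $\nu<J$.
For $l\in\bigcup_\nu G_\nu$, let $y_l\in\fp$ have bandwidth at most $L2^{-l}$ and satisfy
\[
\norm{y_l}\le2^{-l}\quad\text{and}\quad\norm{y_l}_1\le2^{-l}d_l.
\]
There are mutually orthogonal even projections $Q_1,\ldots,Q_{J+1}$ with sum $1$ such that
\begin{enumerate}[font=\normalfont,label=(\roman*)]
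\item $\rank Q_\nu\le10L^22^{l_\nu+M}m_{l_\nu}$ for $\nu\le J$;\label{item.rank}
\item $\big\|\sum_{\nu\le J+1}u_\nu[Q_\nu,a]v_\nu\big\|_E\le C/L$ for all contractions $u_\nu$ and $v_\nu$; and\label{item.comm}
\item $\big\|\sum_{\nu\le J}\sum_{l\in G_\nu}(y_l-Q_\nu y_lQ_\nu)\big\|_E\le CL^{-\theta}$.\label{item.compress}
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in2^\Z$, let $\cD_t$ be the partition of $\R$ into the cells $\{0\}$ and $\pm(it,(i+1)t]$, $i\ge0$.
These partitions are nested and symmetric about zero.
Write $e_I\coloneqq1_I(a)$, so that $\gamma e_I\gamma=e_{-I}$.

Fix $l$, and put $t\coloneqq L2^{-l}$.
Color the cells of $\cD_t$ periodically, from left to right, with five colors.
Distinct cells of one color are at distance at least $3t$.
By the bandwidth assumption, the matrices $y_le_I$ with $I$ of one color have mutually orthogonal ranges, as well as mutually orthogonal initial spaces.
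Their trace norms therefore add up to at most $\norm{y_l}_1$.

For every $I\in\cD_t$, select the right singular vectors of $y_le_I$ whose singular values exceed $2^{-l}/L$.
Let $\Xi_l$ be the set of all selected vectors and $\Pi_l$ be the projection onto their span.
The set $\Xi_l$ has at most $5Ld_l$ elements, and each lies in the range of a single $e_I$.
Treating one color at a time gives
\begin{equation}\label{eq.tail}
\norm{y_l(1-\Pi_l)}\le5L^{-1}2^{-l}.
\end{equation}

For $\nu\le J$, put $t_\nu\coloneqq2^{-l_\nu-M}$, and let $P_\nu$ be the projection onto
\[
\operatorname{span}\{e_I\xi:I\in\cD_{t_\nu},\ \xi\in\Xi_l\cup\gamma\Xi_l,\ l\in G_1\cup\cdots\cup G_\nu\}.
\]
These projections are even and increasing, and $P_\nu\ge\Pi_l$ for $l\in G_\nu$.
A cell of $\cD_{L2^{-l}}$ contains at most $L2^{-l}/t_\nu$ cells of $\cD_{t_\nu}$.
Moreover, $P_\nu$ commutes with $e_I$ for all $I\in\cD_{t_\nu}$, and $a$ is within $t_\nu/2$ of a linear combination of those $e_I$.
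Thus,
\[
\rank P_\nu\le10L^2t_\nu^{-1}m_{l_\nu}\quad\text{and}\quad\norm{[P_\nu,a]}\le t_\nu.
\]
Define $Q_\nu\coloneqq P_\nu-P_{\nu-1}$, with $P_0\coloneqq0$ and $P_{J+1}\coloneqq1$.
Item \ref{item.rank} follows.

Suppose $\norm{w_\nu}\le4t_\nu$ and $\rank w_\nu\le2\rank P_\nu$ for $\nu\le J$.
Then $\norm{w_\nu}_1\le80L^2m_{l_\nu}$, so Lemma \ref{lem.sum} gives
\begin{equation}\label{eq.thin}
\Norm{\sum_{\nu\le J}w_\nu}_E\le C2^{-M\theta}L^2\le C/L.
\end{equation}
Since $[Q_\nu,a]=[P_\nu,a]-[P_{\nu-1},a]$, two applications of \eqref{eq.thin} prove \ref{item.comm}.

Finally, let $l\in G_\nu$.
By \eqref{eq.tail} and self-adjointness, $y_l-P_\nu y_lP_\nu$ has operator norm at most $10L^{-1}2^{-l}$.
Its trace norm is at most $2m_l$.
By Lemma \ref{lem.sum}, the sum of all these matrices has $E$-norm at most $CL^{-\theta}$.
Now, put $Y_\nu\coloneqq\sum_{l\in G_\nu}y_l$.
Then
\[
P_\nu Y_\nu P_\nu-Q_\nu Y_\nu Q_\nu=P_{\nu-1}Y_\nu P_\nu+Q_\nu Y_\nu P_{\nu-1}.
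\]
This vanishes for $\nu=1$.
For $\nu\ge2$, it has rank at most $2\rank P_{\nu-1}$, and it has norm at most $4t_{\nu-1}$ because $\min G_\nu\ge l_{\nu-1}+M$.
Thus, \eqref{eq.thin} completes the proof of \ref{item.compress}.
\end{proof}

\subsection{Reduction to block form}

The layer $b^{(l)}$ need not have small bandwidth.
Its entries far from the diagonal form a commutator $[z,a]$ with $\norm{z}$ small, but the matrices $z$ belonging to different layers could add up to something large.
Lemma \ref{lem.WvN} prevents this by placing them on orthogonal subspaces.

\begin{lemma}\label{lem.far}
If $L=2^{j_0}$ with $j_0\in\N$, then
\[
\Big|b-\sum_l\chi^{a,L2^{-l}}\big(b^{(l)}\big)\Big|_a\le C\sum_{j\ge j_0}j2^{-j\theta}.
\]
\end{lemma}

\begin{proof}
Let $\psi(u)\coloneqq\chi(u/2)-\chi(u)$ and $y_{l,j}\coloneqq\psi^{a,2^{j-l}}(b^{(l)})$.
The matrix to be estimated is the finite sum $\sum_{j\ge j_0}\sum_ly_{l,j}$.
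The bandwidth of $y_{l,j}$ is at most $2^{j-l}$.
By \eqref{eq.LFC} and \eqref{eq.comm},
\[
\norm{y_{l,j}}\le C2^{-l},\qquad\norm{y_{l,j}}_1\le C2^{-l}d_l,\qquad y_{l,j}=[z_{l,j},a],
\]
where $z_{l,j}\in\fk$ and $\norm{z_{l,j}}\le C2^{-j}$.

Fix $j$, and put $M\coloneqq\lceil3j/\theta\rceil$.
Let $l_1<\cdots<l_J$ be the indices with $b^{(l)}\ne0$ in one residue class modulo $M$.
Apply Lemma \ref{lem.WvN} to the matrices $y_{l,j}/C$, with $G_\nu=\{l_\nu\}$ and with $2^j$ in place of $L$.
Put $z_\nu\coloneqq z_{l_\nu,j}$ and $z\coloneqq\sum_{\nu\le J}Q_\nu z_\nu Q_\nu\in\fk$.
By orthogonality, $\norm{z}\le C2^{-j}$.
By the Leibniz rule,
\[
[z,a]=\sum_{\nu\le J}\big(Q_\nu y_{l_\nu,j}Q_\nu+[Q_\nu,a]z_\nu Q_\nu+Q_\nu z_\nu[Q_\nu,a]\big).
\]
Items \ref{item.comm} and \ref{item.compress} of Lemma \ref{lem.WvN} now show that $|\sum_\nu y_{l_\nu,j}|_a\le C2^{-j\theta}$.
Sum over the $M\le Cj$ residue classes and then over $j$.
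\end{proof}

\begin{definition}
A pair $(a',b')\in\fp\times\fp$ is \textbf{$K$-split} if there are mutually orthogonal even projections $Q_1,\ldots,Q_{J+1}$ with sum $1$, all commuting with $a'$ and $b'$, and numbers $\beta_1,\ldots,\beta_J>0$ such that
\[
\norm{b'Q_\nu}\le\beta_\nu\quad(\nu\le J),\qquad b'Q_{J+1}=0,\qquad\Norm{\sum_{\nu\le J}\beta_\nu Q_\nu}_E\le K.
\]
The matrix $b$ is \textbf{$M$-lacunary} if the integers $\lfloor l/M\rfloor$ with $b^{(l)}\ne0$ all have the same parity.
\end{definition}

For every $M$, the matrix $b$ is the sum of two $M$-lacunary elements of $\fp$, each of $E$-norm at most one.

\begin{proposition}[Block form]\label{prop.structure}
There is a constant $C_0\ge1$ with the following property.
For every $\eta>0$, there are $M\in\N$ and $K\ge1$, independent of $a$ and $b$, such that if $b$ is $M$-lacunary, then some $K$-split pair $(a',b')$ satisfies
\[
\norm{a'-a}_E\le\eta,\qquad|b'-b|_a\le\eta,\qquad\norm{b'}_E\le C_0.
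\]
\end{proposition}

\begin{proof}
Let $L=2^{j_0}$, $M\coloneqq\lceil3j_0/\theta\rceil$, and $y_l\coloneqq\chi^{a,L2^{-l}}(b^{(l)})$.
The indices with $b^{(l)}\ne0$ are covered by intervals $G_1,\ldots,G_J$ of $M$ integers each, separated by gaps of $M$ integers.
By \eqref{eq.LFC}, Lemma \ref{lem.WvN} applies to the matrices $y_l/C$.
Define
\[
a'\coloneqq\sum_{\nu\le J+1}Q_\nu aQ_\nu\quad\text{and}\quad b'\coloneqq\sum_{\nu\le J}\sum_{l\in G_\nu}Q_\nu y_lQ_\nu.
\]
Since $a-a'=\sum_\nu Q_\nu[Q_\nu,a]$, Lemmas \ref{lem.WvN} and \ref{lem.far} give
\[
\norm{a'-a}_E\le C/L\quad\text{and}\quad|b'-b|_a\le CL^{-\theta}+C\sum_{j\ge j_0}j2^{-j\theta}.
\]
Choose $j_0$ so that both bounds are at most $\eta$.
By \eqref{eq.LFC} and Lemma \ref{lem.sum}, $\norm{b'}_E\le C_0$, where $C_0$ does not depend on $j_0$.

Finally, $\norm{b'Q_\nu}\le\beta_\nu\coloneqq C2^{M-l_\nu}$.
By Lemma \ref{lem.WvN}\ref{item.rank}, $\norm{\beta_\nu Q_\nu}_1\le CL^24^Mm_{l_\nu}$.
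Lemma \ref{lem.sum} therefore bounds $\norm{\sum_\nu\beta_\nu Q_\nu}_E$ by a number $K$ depending only on $j_0$.
\end{proof}

\section{Application to unitarily invariant functions}\label{sec.application}

\subsection{Differences of invariant polynomials}

In this subsection, $f\colon\fp\to\R$ is a polynomial such that $f(e^zae^{-z})=f(a)$ for all $z\in\fk$ and $a\in\fp$.
For a ball $U\subseteq\fp$, define
\[
\{f\}_{s,U}\coloneqq\sup\bigg\{\frac{|f(c')-T_cf(c')|}{\norm{c'-c}_E^s}:c,c'\in U,\ c\ne c',\ cc'=c'c\bigg\}.
\]
This seminorm involves only commuting matrices, and the goal is to show that it controls the full H\"older seminorm.
Both seminorms increase with $U$, so radii may be enlarged freely in the upper bounds below.

The first step shows that a direction that is small for $|\cdot|_a$ has little effect on higher differences.
This is where $\alpha<1$ is essential.

\begin{lemma}[Stability]\label{lem.stable}
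Let $r\ge k+1$ be an integer, $R\ge1$, and $\e>0$.
There are $\eta>0$ and $\Lambda<\infty$, depending only on $r$, $R$, $\e$, and $s$, such that
\[
|\Delta_b^rf(a)-\Delta_{b'}^rf(a')|\le\e\,[f]_{s,B(a,\Lambda)}
\]
whenever $a,a',b,b'\in\fp$ satisfy $\norm{b}_E,\norm{b'}_E\le R$, $\norm{a'-a}_E\le\eta$, and $|b'-b|_a\le\eta$.
\end{lemma}

\begin{proof}
Let $N\in\N$, and assume $8kN\eta\le1$ and $6r\eta\le1$.
Put
\[
\Lambda\coloneqq rR+3RN+1,\qquad S\coloneqq[f]_{s,B(a,\Lambda)},\qquad H\coloneqq D^kf,\qquad c\coloneqq b'-b.
\]
Choose $z\in\fk$ with $\norm{z}+\norm{c-[z,a]}_E\le2\eta$.

Let $y\in\fp$ satisfy $\norm{y-a}_E\le rR$.
Then $\norm{c-[z,y]}_E\le6rR\eta$, and hence $\norm{[z,y]}_E\le3R$.
The curve $y_t\coloneqq e^{tz}ye^{-tz}$ therefore satisfies
\[
\norm{y_t-y}_E\le3R|t|\quad\text{and}\quad\norm{y_1-(y+c)}_E\le\tfrac12\norm{[z,[z,y]]}_E+6rR\eta\le12rR\eta.
\]
Let $V$ be the isometry of the space of $k$-linear forms on $\fp$ given by
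\[
(V\Phi)[b_1,\ldots,b_k]\coloneqq\Phi[e^{-z}b_1e^z,\ldots,e^{-z}b_ke^z].
\]
Invariance of $f$ gives $H(y_j)=V^jH(y)$ for $j\in\N$.
Also, $\norm{V-1}\le2k\norm{z}\le1/(2N)$.
Thus, $W\coloneqq N^{-1}\sum_{j=0}^{N-1}V^j$ satisfies $\norm{W-1}\le1/2$, so $\norm{W^{-1}}\le2$.
Since $V^N-1=NW(V-1)$,
\[
\norm{H(y_1)-H(y)}\le\frac2N\norm{H(y_N)-H(y)}\le\frac2N(3RN)^\alpha S.
\]
Consequently,
\begin{equation}\label{eq.negligible}
\norm{H(y+c)-H(y)}\le\big(2(3R)^\alpha N^{\alpha-1}+(12rR\eta)^\alpha\big)S.
\end{equation}

Now, $\Delta_{b'}^r-\Delta_b^r=\sum_{j=0}^{r-1}\Delta_{b'}^j\Delta_b^{r-1-j}\tau_b\Delta_c$.
Each term contains $r-1\ge k$ differences besides $\Delta_c$.
Expressing $k$ of them by \eqref{eq.intdiff} shows that $|\Delta_{b'}^rf(a)-\Delta_b^rf(a)|$ is at most $r2^rR^k$ times the right-hand side of \eqref{eq.negligible}.
Likewise, $|\Delta_{b'}^rf(a')-\Delta_{b'}^rf(a)|\le2^rR^k\eta^\alpha S$.
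Choose first $N$ large and then $\eta$ small.
\end{proof}

\begin{lemma}[Split pairs]\label{lem.block}
For all $K\ge1$ and $\e>0$, there is a $\Lambda<\infty$, independent of $f$, such that every $K$-split pair $(a,b)$ satisfies
\[
|\Delta_b^{2k+2}f(a)|\le\e\,[f]_{s,B(a,\Lambda)}+\Lambda\,\{f\}_{s,B(a,\Lambda)}.
\]
\end{lemma}

\begin{proof}
Choose a smooth, even, real, $1$-periodic function $\zeta_1$ that equals zero on $[-1/8,1/8]$ and one on $[3/8,5/8]$.
Put $\zeta_2\coloneqq1-\zeta_1$, $Z_1\coloneqq\Z$, $Z_2\coloneqq\Z+\frac12$, and
\[
\varphi_i(x,y)\coloneqq\chi(x-y)\,\zeta_i\Big(\frac{x+y}{2}\Big)\qquad(i=1,2).
\]
Expanding $\zeta_i$ in a Fourier series shows that $\varphi_i$ is the Fourier transform of a finite measure with finite first moment.
Define $h_i(x)\coloneqq x$ for $x\in Z_i$; for other $x$, let $h_i(x)$ be the midpoint of the component of $\R\setminus Z_i$ that contains $x$.
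Then $h_i$ is odd, $|h_i(x)-x|\le1/2$, and
\begin{equation}\label{eq.support}
\varphi_i(x,y)\ne0\implies h_i(x)=h_i(y).
\end{equation}

Let $Q_\nu$ and $\beta_\nu$ be as in the definition of a $K$-split pair.
For a matrix $y$ that commutes with every $Q_\nu$ and satisfies $yQ_{J+1}=0$, put
\[
\norm{y}_\beta\coloneqq\max_{\nu\le J}\beta_\nu^{-1}\norm{yQ_\nu}.
\]
Then $\norm{y}_E\le K\norm{y}_\beta$, and $\norm{b}_\beta\le1$.
Let $N\ge1$ and $t_\nu\coloneqq N\beta_\nu$.
For $c\in\fp$ commuting with every $Q_\nu$, define
\[
\Gamma_i(c)\coloneqq\sum_{\nu\le J}\varphi_i(c/t_\nu,c/t_\nu)\#(bQ_\nu)\in\fp,
\]
and put $b_i\coloneqq\Gamma_i(a)$.
By \eqref{eq.LFC}, $\norm{\Gamma_i(c)}_\beta\le C$.
Since $\varphi_1+\varphi_2=\chi(x-y)$, formula \eqref{eq.comm} with $\psi=1-\chi$, applied in each block, gives $b-b_1-b_2=[z,a]$ with $z\in\fk$ and $\norm{z}\le C/N$.
Thus,
\begin{equation}\label{eq.err1}
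|b-b_1-b_2|_a\le C/N.
\end{equation}

Let $c=a+j_1b_1+j_2b_2$ with $0\le j_1,j_2\le2k+2$.
Then $\norm{c-a}_\beta\le C$, so \eqref{eq.LFCLip} in each block gives
\begin{equation}\label{eq.err2}
\norm{\Gamma_i(c)-b_i}_E\le K\norm{\Gamma_i(c)-b_i}_\beta\le CK/N.
\end{equation}
Define
\[
c_i\coloneqq\sum_{\nu\le J}t_\nu h_i(c/t_\nu)Q_\nu+cQ_{J+1}\in\fp.
\]
Then $\norm{c_i-c}_E\le KN$.
The matrix $c_i$ commutes with $c$ and, by \eqref{eq.support}, with $\Gamma_i(c)$.
Hence, for $\Lambda\ge CKN$, the function $f$ differs from $T_{c_i}f$ by at most $(CKN)^s\{f\}_{s,B(a,\Lambda)}$ at each of the points $c+j\Gamma_i(c)$, $j=0,\ldots,k+1$.
Differences of order $k+1$ annihilate $T_{c_i}f$, so
\begin{equation}\label{eq.flat}
|\Delta_{\Gamma_i(c)}^{k+1}f(c)|\le C(KN)^s\{f\}_{s,B(a,\Lambda)}.
\end{equation}

It remains to assemble these estimates.
The matrices $b$, $b_1+b_2$, $b_i$, and $\Gamma_i(c)$ have $E$-norm at most $CK$, regardless of $N$.
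Fix $\e'>0$.
If $N$ and then $\Lambda$ are large enough in terms of $K$ and $\e'$, then Lemma \ref{lem.stable}, \eqref{eq.err1}, and \eqref{eq.err2} give
\begin{align*}
|\Delta_b^{2k+2}f(a)-\Delta_{b_1+b_2}^{2k+2}f(a)|&\le\e'[f]_{s,B(a,\Lambda)}\quad\text{and}\\
|\Delta_{b_i}^{k+1}f(c)-\Delta_{\Gamma_i(c)}^{k+1}f(c)|&\le\e'[f]_{s,B(a,\Lambda)}.
\end{align*}
Combine these with Lemma \ref{lem.split} and \eqref{eq.flat}, taking $\e'=\e/(1+8^{k+1})$.
\end{proof}

\begin{proposition}[Arbitrary pairs]\label{prop.key}
For every $\e>0$, there is a $\Lambda<\infty$, independent of $f$, such that for all $a,b\in\fp$ with $b\ne0$,
\[
|\Delta_b^{4k+4}f(a)|\le\big(\e\,[f]_{s,U}+\Lambda\,\{f\}_{s,U}\big)\norm{b}_E^s,\qquad\text{where }U=B(a,\Lambda\norm{b}_E).
\]
\end{proposition}

\begin{proof}
After composing $f$ with a dilation, we may assume $\norm{b}_E=1$.
Put $\e'\coloneqq\e/(2\cdot8^{2k+2})$.
Take $\eta$ from Lemma \ref{lem.stable} for $r=2k+2$, $R=C_0$, and $\e'$.
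Then take $M$ and $K$ from Proposition \ref{prop.structure} for this $\eta$.

Write $b=b_1+b_2$, where $b_i$ is $M$-lacunary and $\norm{b_i}_E\le1$.
By Lemma \ref{lem.split}, there are $i\in\{1,2\}$ and $c\in\fp$ such that $\norm{c-a}_E\le8k+8$ and
\[
|\Delta_b^{4k+4}f(a)|\le8^{2k+2}|\Delta_{b_i}^{2k+2}f(c)|.
\]
Apply Proposition \ref{prop.structure} to $(c,b_i)$ to obtain a $K$-split pair $(a',b')$.
If $\Lambda$ is large enough in terms of $\e$, then Lemmas \ref{lem.stable} and \ref{lem.block} give
\[
|\Delta_{b_i}^{2k+2}f(c)|\le\e'[f]_{s,U}+|\Delta_{b'}^{2k+2}f(a')|\le2\e'[f]_{s,U}+8^{-2k-2}\Lambda\,\{f\}_{s,U}.\qedhere
\]
\end{proof}

The term with $\e$ is removed by the weighted absorption argument that is standard in the proof of interior Schauder estimates; see \cite[Ch.\ 6]{GT2001}.

\begin{theorem}[A priori estimate]\label{thm.apriori}
For every $a_0\in\fp$,
\[
\norm{f}_{s,B(a_0,1/4)}\le C\Big(\{f\}_{s,B(a_0,1)}+\sup_{B(a_0,1)}|f|\Big).
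\]
\end{theorem}

\begin{proof}
Let $A$ be the quantity in parentheses.
Put $d(a)\coloneqq1-\norm{a-a_0}_E$ and
\[
S\coloneqq\sup_{a\in B(a_0,1)}d(a)^s\,[f]_{s,B(a,d(a)/2)}.
\]
Since $f$ is a polynomial, $S<\infty$.
Given $\e>0$, take $\Lambda$ from Proposition \ref{prop.key}, and put $\delta\coloneqq1/(4+4\Lambda)$.

Fix $a\in B(a_0,1)$, and write $d=d(a)$.
If $c\in B(a,d/2)$, then $d(c)\ge d/2$, so $[f]_{s,B(c,d/4)}\le2^sd^{-s}S$.
If $c'$ and $c'+(4k+4)b$ lie in $B(c,\delta d)$, then $B(c',\Lambda\norm{b}_E)\subseteq B(c,d/4)$.
Proposition \ref{prop.key} and Lemma \ref{lem.Marchaud} therefore give
\[
[f]_{s,B(c,\delta d/8)}+(\delta d)^{-\alpha}\norm{D^kf(c)}\le\Theta\coloneqq Cd^{-s}\big(\e S+(\Lambda+\delta^{-s})A\big).
\]
For two points of $B(a,d/2)$ at distance less than $\delta d/8$, use the first term on the left.
For points farther apart, use the second.
This yields $[f]_{s,B(a,d/2)}\le16\Theta$, and so
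\[
S\le16C\big(\e S+(\Lambda+\delta^{-s})A\big).
\]
Here $C$ does not depend on $\e$.
Choosing $\e=1/(32C)$ gives $[f]_{s,B(a_0,1/2)}\le S\le CA$, with a new $C$.

By \eqref{eq.intdiff}, $|\Delta_b^{k+1}f(c)|\le CA\norm{b}_E^s$ whenever $c,c+(k+1)b\in B(a_0,1/2)$.
Another application of Lemma \ref{lem.Marchaud} bounds $Df,\ldots,D^kf$ by $CA$ on $B(a_0,1/4)$.
\end{proof}

\subsection{From polynomials to symmetric functions}\label{subsec.mainproof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
I first treat matrices.
Let $F\colon\R^n\to\R$ be symmetric, $a\in\Mat_n$, and $x\coloneqq\mu(a)$.
Suppose $F\in C^s(B(x,R))$, with the ball taken in $(\R^n,\norm{\cdot}_E)$.
I claim that
\begin{equation}\label{eq.findim}
\norm{F\circ\mu}_{s,B(a,R/32)}\le C\norm{F}_{s,B(x,R)},
\end{equation}
with the ball on the left taken in $\Mat_n$.
By scaling, assume $R=4$.

Set $F$ equal to zero outside the union of the images of $B(x,4)$ under signed permutations, and convolve with a radial mollifier of small support.
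Approximate the result by polynomials in the $C^{k+1}$ norm on a large cube centered at the origin, and average over signed permutations.
This produces symmetric polynomials $F_j$ such that
\[
F_j\to F\text{ uniformly on }B(x,3)\quad\text{and}\quad\limsup_{j\to\infty}\,[F_j]_{s,B(x,3)}\le[F]_{s,B(x,4)}.
\]
Each $F_j(y)$ is a polynomial in the power sums $\sum_iy_i^{2m}$.
Thus, $f_j(\widehat c\,)\coloneqq F_j(\mu(c))$ is a polynomial in the traces $\Tr(c^*c)^m$, and so it is an invariant polynomial on $\fp$.

Suppose $\widehat c_1,\widehat c_2\in B(\widehat a,1)$ commute.
Then $c_1c_2^*$ and $c_2^*c_1$ are self-adjoint.
By the theorem on simultaneous singular value decomposition \cite{EY1939}, there are unitaries $u,v$ and vectors $y_1,y_2\in\R^n$ such that $c_i=u\diag(y_i)v$.
After a signed permutation, $y_1=\mu(c_1)$.
Then $\norm{y_1-x}_E<1$ by \eqref{eq.Mirsky}, and $\norm{y_2-y_1}_E\le\norm{\widehat c_2-\widehat c_1}_E<2$.
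Moreover,
\[
f_j\big(\widehat c_1+t(\widehat c_2-\widehat c_1)\big)=F_j\big(y_1+t(y_2-y_1)\big)\qquad(t\in\R).
\]
Taylor's theorem in the variable $t$ gives $\{f_j\}_{s,B(\widehat a,1)}\le[F_j]_{s,B(x,3)}$.
By Theorem \ref{thm.apriori},
\[
\limsup_{j\to\infty}\norm{f_j}_{s,B(\widehat a,1/4)}\le C\norm{F}_{s,B(x,4)}.
\]
The ball $B(\widehat a,1/4)$ contains $\widehat c$ whenever $\norm{c-a}_E<1/8$, and $f_j(\widehat c\,)\to F(\mu(c))$ uniformly there.
The Arzel\`a--Ascoli theorem now proves \eqref{eq.findim}.

Next, let $F$, $a\in\cS_E$, and $R$ be as in the statement, and put $f\coloneqq F\circ\mu$.
Choose $a_1\in\Mat_{n_0}$ with $\norm{a_1-a}_E<R/200$.
By \eqref{eq.Mirsky}, $B(\mu(a_1),R/2)\subseteq B(\mu(a),R)$.
Also, $U\coloneqq B(a,R/100)\subseteq B(a_1,R/64)$.
Thus, \eqref{eq.findim} provides the required bounds for the restriction of $f$ to $U\cap\Mat_n$, uniformly in $n\ge n_0$.

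At each point of the dense set $U\cap\bigcup_n\Mat_n$, the $j^{\text{th}}$ derivatives of these restrictions are compatible.
For $j\le k$, they therefore define a bounded $j$-linear form $H_j$ on $\cS_E$.
The maps $H_j$ are uniformly continuous, so they extend to $U$ with the same bounds.
By \eqref{eq.Mirsky}, $f$ is continuous on $U$, so $H_0=f$.
For $j<k$, the Taylor estimates
\[
\norm{H_j(c+b)-H_j(c)-H_{j+1}(c)[b,\cdot\,]}\le\mathrm{const}\cdot\norm{b}_E^{1+\alpha}
\]
persist by continuity.
Hence $H_j=D^jf$, which completes the proof.
\end{proof}

\subsection{Norms and their moduli}

From now on, property (D) is no longer a standing assumption.
In both corollaries, the ``only if'' statements follow from the diagonal embedding of $E$ in $\cS_E$.

\begin{proof}[Proof of Corollary \ref{cor.smooth}]
Suppose the norm of $E$ is locally $C^s$ away from the origin.
A theorem of Fabian, Whitfield, and Zizler \cite{FWZ1983} (see also \cite[\S V.3]{DGZ1993}) says that a Banach space whose norm has a locally uniformly continuous derivative away from the origin either contains a copy of $c_0$ or is superreflexive.
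A superreflexive space has type $p>1$.
Thus, $E$ has property (D) under either hypothesis, and Theorem \ref{thm.main} applies to $F=\norm{\cdot}_E$.
For the last assertion, note that a function is $C^\infty$ if and only if it is locally $C^s$ for every non-integer $s>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.moduli}]
Suppose $E$ has smoothness of power type $p\in(1,2)$.
Then $E$ has type $p$ by \cite[\S1.e]{LT1979}, so it has property (D).
Also, the derivative of its norm is $(p-1)$-H\"older on the unit sphere by \cite[\S IV.5]{DGZ1993}.
By homogeneity, $F=\norm{\cdot}_E$ satisfies
\[
\sup_{\norm{x}_E=1}\norm{F}_{p,B(x,1/2)}<\infty.
\]
Theorem \ref{thm.main} with $s=p$ shows that the derivative of the norm of $\cS_E$ is $(p-1)$-H\"older on $B(a,1/200)$, uniformly over all $a$ with $\norm{a}_E=1$.
Consequently, $\rho_{\cS_E}(t)\le\mathrm{const}\cdot t^p$ for $t<1/200$.
For larger $t$, use $\rho_{\cS_E}(t)\le t$.

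By Lindenstrauss's duality formula \cite[\S1.e]{LT1979}, a space has convexity of power type $q$ if and only if its dual has smoothness of power type $q/(q-1)$.
If $E$ has convexity of power type $q>2$, then $E$ is reflexive, and $E^*$ is a separable symmetric sequence space.
Since $(\cS_E)^*=\cS_{E^*}$ isometrically \cite{GK1969}, the second item follows from the first, applied to $E^*$.
\end{proof}

\subsection{The exponent two}

The example rests on the following observation.
For a geometric sequence $v$, all the $\ell^q$ distances from $v$ to a rearrangement of $v$ are comparable.
On the unitary orbit of $\diag v$, the corresponding Schatten distances are not.

\begin{proof}[Proof of Theorem \ref{thm.endpoint}]
I work with complex sequences; the real space is obtained by restriction.
Constants may depend on $q$.
Write $\ip{y}{u}\coloneqq\sum_{j\ge1}y_ju_j$, and define
\[
v_j\coloneqq2^{-j},\qquad u_j^0\coloneqq2^{-\lceil j/2\rceil},\qquad Z\coloneqq\ip{v}{u^0+v},\qquad u\coloneqq(u^0+v)/Z.
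\]
Let $\cG$ be the group of maps $y\mapsto(\omega_jy_{\pi(j)})_j$, where $|\omega_j|=1$ and $\pi$ is a permutation of $\N$.
I claim that
\begin{equation}\label{eq.exposed}
\norm{w-v}_1^2\le C\big(1-\re\ip{w}{u}\big)\qquad(w\in\cG v).
\end{equation}
Indeed, since $\norm{w}_2=\norm{v}_2$,
\[
A\coloneqq Z\big(1-\re\ip{w}{u}\big)=\ip{v-|w|}{u^0}+\tfrac12\big\|v-|w|\big\|_2^2+\ip{|w|-\re w}{u^0+v}.
\]
All three terms are nonnegative, the first by the rearrangement inequality.
Let $i$ be the first index with $|w_i|\ne v_i$; if there is none, put $i=\infty$ and $v_\infty=0$.
If $i<\infty$, then $|w_i|\le v_i/2$.
In either case, $A\ge v_i^2/8$ and $\sum_{j\ge i}|w_j-v_j|\le4v_i$.
For $j<i$, we have $|w_j|-\re w_j=|w_j-v_j|^2/(2v_j)$.
By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{j<i}|w_j-v_j|\Big)^2\le2A\sum_{j\ge1}\frac{v_j}{u_j^0}\le CA.
\]
This proves \eqref{eq.exposed}.

The projection $\Pi y\coloneqq y-\ip{y}{u}v$ is bounded on $\ell^q$, and $\Pi v=0$.
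For $\e>0$, define
\[
N(y)\coloneqq\big(|\ip{y}{u}|^2+\e\norm{\Pi y}_q^2\big)^{1/2}\quad\text{and}\quad\norm{y}_E\coloneqq\sup_{g\in\cG}N(gy).
\]
Both norms are equivalent to $\norm{\cdot}_q$, and the second is symmetric.
(Rescaling it so that $\norm{e_1}_E=1$ does not affect any modulus.)

Let $w\in\cG v$.
After multiplying $w$ by a unimodular scalar, we may assume $t\coloneqq\ip{w}{u}\ge0$.
By \eqref{eq.exposed}, $t\le1$, and
\[
\norm{\Pi w}_q^2=\norm{\Pi(w-v)}_q^2\le C(1-t)\le C(1-t^2).
\]
Fix $\e\le1/C$.
Then $N(w)\le1$ for every $w\in\cG v$, so $\norm{v}_E=1$.

The norm of $\ell^q$ satisfies
\[
\tfrac12\norm{y+y'}_q^2+\tfrac12\norm{y-y'}_q^2\ge\norm{y}_q^2+(q-1)\norm{y'}_q^2;
\]
see \cite{BCL1994}.
By the parallelogram law in $\C$, the norm $N$ satisfies the same inequality.
Apply it to $gy$ and $gy'$, note that $N(gy')\ge c\norm{y'}_E$, and take the supremum over $g$.
The result is
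\[
\tfrac12\norm{y+y'}_E^2+\tfrac12\norm{y-y'}_E^2\ge\norm{y}_E^2+(q-1)c^2\norm{y'}_E^2.
\]
Thus, $E$ has convexity of power type $2$.

Now, let $a\coloneqq\diag v$ and $m\in\N$.
Obtain $a_m$ from $a$ by conjugating, for each $i\le m$, with the rotation of $\operatorname{span}\{e_{2i-1},e_{2i}\}$ through an angle $\vartheta_i$ with $\sin\vartheta_i=4^{i-m}$.
Then $\norm{a}_E=\norm{a_m}_E=1$.
Since $v_{2i-1}-v_{2i}=4^{-i}$, the operator $a-a_m$ has exactly $2m$ nonzero singular values, all equal to $4^{-m}$.
Hence
\[
t_m\coloneqq\norm{a-a_m}_E\asymp4^{-m}m^{1/q}.
\]
Let $y$ be the diagonal of $(a+a_m)/2$.
It is obtained from $v$ by moving the amount $\frac124^{-i}\sin^2\vartheta_i$ from coordinate $2i-1$ to coordinate $2i$, for each $i\le m$.
Since $u_{2i-1}-u_{2i}=4^{-i}/Z$,
\[
\tfrac12\norm{a+a_m}_E\ge\norm{y}_E\ge\ip{y}{u}=1-\frac1{2Z}\sum_{i=1}^m16^{-i}\sin^2\vartheta_i=1-\frac{m16^{-m}}{2Z}.
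\]
Therefore, $\delta_{\cS_E}(t_m)\le Ct_m^2m^{1-2/q}$.
The function $\delta_{\cS_E}$ is nondecreasing, $t_m\asymp t_{m+1}$, and $m\asymp\log(1/t_m)$ for large $m$.
The stated estimate follows.
The assertion about $E^*$ follows from the duality used in the proof of Corollary \ref{cor.moduli}.
\end{proof}

\end{document}
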